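\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\kmax}{k_{\max}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Optimal Short Cycle Removal via Random Pivots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Abboud, Bringmann and Fischer (STOC~'23) reduced 3-SUM to All-Edges Triangle in $\Theta(N^{1/2})$-regular $N$-vertex graphs with only $O(N^{k/2})$ cycles of each constant length $k$. Their proof, like the independent one of Jin and Xu, relies on additive combinatorics. Chan and Xu (SOSA~'24) replaced that part by an elementary peeling procedure, which is then composed with the remaining reductions of Jin and Xu.

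We give a shorter, self-contained proof of the full theorem. We sample a list of paths once, set aside the edges that complete one of them to a cycle of weight zero, and hash. All cycle lengths, triangles included, are handled by the inequality $\rho(1-\rho)^p\le 1/p$. The reduction never counts cycles, never searches for structure, and never repairs degrees. Its only nontrivial subroutine is Strassen's algorithm.
\end{abstract}

\section{Introduction}

Short cycle removal is a method for showing that triangle problems do not become easier in graphs with few short cycles. Abboud, Bringmann, Khoury and Zamir~\cite{ABKZ22} introduced it to study approximate distance oracles and 4-cycle listing. In both applications a short cycle can be mistaken for a triangle, so fewer cycles give a better reduction.

The natural target is the cycle count of a random graph, which for $N$ vertices and degree $N^{1/2}$ is of order $N^{k/2}$ for length $k$. Abboud, Bringmann and Fischer~\cite{ABF23} and, independently, Jin and Xu~\cite{JX23} reached this target using the Balog--Szemer\'edi--Gowers theorem. Chan and Xu~\cite{CX24} later showed how to avoid that theorem. All three proofs repeatedly measure how structured the instance is, locate a structured piece, and extract it. This suggests a question:

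\begin{center}
\emph{Can the short cycles be removed without ever looking for them?}
\end{center}

\subsection{This Work: Short Cycle Removal in One Round}

We show that they can, and obtain a short proof of the main theorem of~\cite{ABF23}.

\begin{definition*}[All-Edges Triangle]
The input is a tripartite graph with parts $X,Y,Z$. The output is the set of edges between $Y$ and $Z$ that lie in a triangle.
\end{definition*}

\begin{theorem}[Optimal Short Cycle Removal~\cite{ABF23}]\label{thm:main}
Fix $\eps>0$ and $\kmax\ge3$. Suppose that an algorithm $\Alg$ solves All-Edges Triangle in time $O(N^{2-\eps})$ on $N$-vertex graphs that are $\Theta(N^{1/2})$-regular and have $O(N^{k/2})$ cycles of length $k$ for every $3\le k\le\kmax$. Then 3-SUM has a truly subquadratic algorithm, that is, the 3-SUM conjecture fails.
\end{theorem}

\paragraph{What the Theorem Means Today}
Alman and Vassilevska Williams~\cite{AV26} recently refuted the 3-SUM conjecture, so Theorem~\ref{thm:main} read literally now has a true conclusion. Their algorithm does not cover the graphs in the theorem, and the content of the theorem is the \emph{reduction}. We use nothing from~\cite{AV26}, and we prove the reduction with explicit exponents. Let $\omega\in[2,3)$ be any constant such that $n\times n$ Boolean matrices can be multiplied in time $O(n^\omega)$. Strassen's algorithm~\cite{Str69} allows $\omega=2.81$.

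\begin{theorem}[Explicit Reduction]\label{thm:explicit}
Let $0<\eps\le\frac12$. Any algorithm $\Alg$ as in Theorem~\ref{thm:main} yields randomized algorithms for Exact Triangle in time $\widetilde O(n^{3-\eps(3-\omega)/3})$ and for 3-SUM in time $\widetilde O(n^{2-\eps(3-\omega)/6})$.
\end{theorem}

Theorem~\ref{thm:main} follows, since we may always decrease $\eps$. An algorithm that lists all triangles also solves All-Edges Triangle. Hence we also recover the listing version of the theorem, from which~\cite{ABF23} derive their results on 4-cycle listing and on distance oracles of large stretch. We do not reprove their separate results on additive energy, small doubling, or denser graphs.

\subsection{Earlier Proofs}

The simplest earlier proof we know of has three parts. First, 3-SUM is reduced to Exact Triangle~\cite{Pat10,VW13}. Second, Chan and Xu~\cite[Section 2]{CX24} remove zero-weight 4-cycles. They estimate the number of such cycles, search for an edge that lies in many, peel off a set of edges, and repeat. Then they split the instance, estimate again in each piece, and solve the bad pieces by brute force. Third, Jin and Xu~\cite[Section 5]{JX23} hash the resulting instances into sparse graphs, pass from a listing problem to All-Edges Triangle, and deduce the bounds on longer cycles from the bound on 4-cycles. This route bounds the degrees only from above. Two-sided regularity is obtained in~\cite{ABF23} by a pruning procedure with its own analysis.

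We keep the first part. The other two are replaced by a single construction, based on three changes:
\begin{itemize}
\item \emph{Pivots are random paths of every length.} This removes the estimates, the search, the loop, and the separate arguments for triangles and for long cycles.
\item \emph{Structured edges are relabeled rather than deleted.} Degrees then follow binomial distributions, and regularity comes from Chernoff's bound.
\item \emph{Splitting and hashing happen together, and only one output graph is analyzed.} This is the graph containing a fixed solution. The other graphs need no testing or repair.
\end{itemize}

The basic tools are not ours. Chan and Xu~\cite{CX24} observed that the edges forming a zero-weight 4-cycle with a fixed edge can be handled by Fredman's trick~\cite{Fre76} and Matou\v sek's algorithm~\cite{Mat91}. Lemma~\ref{lem:marked} is their argument for arbitrary lengths. They build on Chan, Vassilevska Williams and Xu~\cite{CVX23}, whose hitting sets correspond to our pivots for $k=3$. Hashing with a random multiplier, vertex potentials and intervals is due to Vassilevska Williams and Xu~\cite{VX20} and is also used in~\cite{JX23}. Random vertex splitting appears in~\cite{ABKZ22,CX24}. Shrinking one part in order to search it for witnesses, and running an algorithm with a time limit, are standard and also appear in~\cite{CX24}.

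\subsection{Outline}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} explains the idea. The proof is in Sections~\ref{sec:pivots} and~\ref{sec:reduction}. Appendix~\ref{sec:3sum} contains the standard reduction from 3-SUM to Exact Triangle.

\section{Preliminaries}\label{sec:prelim}

We work on a word RAM with $O(\log n)$-bit words, and input numbers have absolute value $n^{O(1)}$. The notation $\widetilde O$ hides logarithmic factors. A graph is \emph{$\Theta(d)$-regular} if all its degrees lie between two positive constant multiples of $d$. The constants in the promise of Theorem~\ref{thm:main} will depend only on $\kmax$. The algorithm $\Alg$ may be randomized. We need it to be correct with probability $0.9$ on graphs satisfying the promise, and we assume nothing about it on other graphs.

\paragraph{3-SUM and Exact Triangle}
The 3-SUM problem asks whether a set of $n$ integers contains $a,b,c$, not necessarily distinct, with $a+b+c=0$. An Exact Triangle instance consists of disjoint sets $X,Y,Z$ of size $n$ and integer weights $w$ on $X\times Y$, $Y\times Z$ and $Z\times X$. It asks for the existence of a \emph{solution}, meaning $x\in X$, $y\in Y$, $z\in Z$ with $w(x,y)+w(y,z)+w(z,x)=0$.

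\begin{lemma}[3-SUM to Exact Triangle~\cite{Pat10,VW13}]\label{lem:3sum}
If Exact Triangle can be solved in time $\widetilde O(n^{3-\delta})$ with $0<\delta\le1$, then 3-SUM can be solved in randomized time $\widetilde O(n^{2-\delta/2})$.
\end{lemma}

\paragraph{Cycles}
Let $V=X\cup Y\cup Z$. Extend $w$ to $V^2$ by setting $w(v,u)=-w(u,v)$, and $w(u,v)=0$ when $u,v$ are in the same part. For a tuple $C=(v_1,\dots,v_k)$ with $k\ge3$, write
\[
w(C)=w(v_1,v_2)+\dots+w(v_{k-1},v_k)+w(v_k,v_1),
\]
and likewise for other functions on pairs. A solution has weight zero in every order. An \emph{edge} of the instance is a pair of vertices from different parts. The tuple $C$ is a \emph{$k$-cycle} of the instance if its vertices are distinct and its $k$ cyclically consecutive pairs are edges.

\paragraph{Parameters}
Throughout, $0<\eps\le\frac12$ and $p=\lceil n^{(3-\omega)/3}\rceil$. We assume that $n$ is large, so that $p\ge3$ and $p^2\le n$.

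\section{Technical Overview}\label{sec:overview}

Take about $p^2$ random vertices from each part, and hash the weights linearly to a circle of length $p$. Keep an edge if its hash value is close to the difference of two random potentials placed on its endpoints. The resulting graph has degree about $p$. A $k$-cycle of nonzero weight survives with probability $O(p^{-k})$, as in a random graph. For a cycle of weight zero, the first $k-1$ edges can force the last one, so it is about $p$ times more likely to survive. It therefore suffices to have at most a $1/p$ fraction of zero-weight cycles.

To arrange this, sample $p$ random paths of each length and \emph{mark} every edge that completes one of them to a cycle of weight zero. An edge in many zero-weight cycles is likely to be marked, and an edge in few of them does no harm. The edges marked by one path have weights of the form $f(u)+g(v)$, so matrix multiplication finds the solutions through them. After that, we are free to give the marked edges random hash values.

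\section{Removing Zero-Weight Cycles}\label{sec:pivots}

\subsection{Pivots}

A \emph{$k$-pivot} is a tuple $(v_3,\dots,v_k)\in V^{k-2}$. It \emph{closes} the pair $(u,v)$ if $w(u,v,v_3,\dots,v_k)=0$. For every $3\le k\le\kmax$ we sample $p$ independent, uniformly random $k$-pivots. An edge $\{u,v\}$ is \emph{marked} if a sampled pivot closes $(u,v)$ or $(v,u)$.

\begin{lemma}[Few Unmarked Zero Cycles]\label{lem:unmarked}
For $3\le k\le\kmax$, the expected number of $k$-cycles with weight zero and no marked edge is at most $(3n)^k/p$.
\end{lemma}
\begin{proof}
Fix an edge $(u,v)$, and let $\rho$ be the fraction of all $k$-pivots that close it. At most $\rho(3n)^{k-2}$ zero-weight $k$-cycles begin with $u,v$, and the edge stays unmarked with probability at most $(1-\rho)^p$. Now use $\rho(1-\rho)^p\le\rho e^{-\rho p}\le1/p$ and sum over $(u,v)$.
\end{proof}

\begin{lemma}[Marked Solutions]\label{lem:marked}
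In time $O(p\,n^{(3+\omega)/2})$ we can compute the marks and decide whether some solution contains a marked edge.
\end{lemma}
\begin{proof}
We treat each of the $O(p)$ pivots $(v_3,\dots,v_k)$ and each of the six orderings $(A,B,C)$ of the parts separately. The closed pairs $(a,b)\in A\times B$ are found in time $O(n^2)$. They satisfy
\[
w(a,b)=f(a)+g(b),\quad\text{where}\quad f(a)=w(a,v_k),\quad g(b)=-w(b,v_3)-\sum_{i=3}^{k-1}w(v_i,v_{i+1}).
\]
So a closed pair $(a,b)$ forms a solution with $c\in C$ if and only if $\alpha_c(a):=f(a)+w(c,a)$ equals $\beta_c(b):=w(c,b)-g(b)$. It suffices to find all pairs $(a,b)$ with $\alpha_c(a)=\beta_c(b)$ for some $c$.

For each $c$, sort $A$ by $\alpha_c$. Call $(c,\gamma)$ \emph{heavy} if at least $L=n^{(\omega-1)/2}$ vertices $a$ have $\alpha_c(a)=\gamma$. For every $b,c$ such that $(c,\beta_c(b))$ is not heavy, we enumerate the matching vertices $a$. This takes total time $O(n^2L)$. There are at most $n^2/L$ heavy pairs $(c,\gamma)$. All their matches are given by one Boolean product, of the matrix with entries $[\alpha_c(a)=\gamma]$ and the matrix with entries $[\beta_c(b)=\gamma]$. This product has inner dimension at most $n^2/L$, so it takes time $O((n/L)\,n^\omega)$. Both bounds are $O(n^{(3+\omega)/2})$.
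\end{proof}

\subsection{Labels}

Let $M=1+\kmax\cdot\max|w|$. Let $\T=(\frac1M\Z)/p\Z$ be the cyclic group of $pM$ equally spaced points on a circle of length $p$. We write $\norm x$ for the distance from $x$ to $0$ along the circle, and view $\Z_p$ as the set of integer points of $\T$.

Pick $r\in\T$ uniformly at random. An unmarked edge gets the \emph{label} $\ell(u,v)=w(u,v)\cdot r$. A marked edge gets an independent, uniformly random label $\ell(u,v)=-\ell(v,u)\in\T$. We call a $k$-cycle $C$ \emph{admissible} if $\norm{\ell(C)}\le k$.

\begin{lemma}[Few Admissible Cycles]\label{lem:admissible}
For $3\le k\le\kmax$, the expected number of admissible $k$-cycles is $O(n^k/p)$.
\end{lemma}
\begin{proof}
Fix the pivots and a $k$-cycle $C$. If $C$ has a marked edge, then $\ell(C)$ is uniform on $\T$. If $C$ has no marked edge and $W=w(C)\ne0$, then $\ell(C)=Wr$ is uniform on a subgroup of $\T$ with spacing $\gcd(W,pM)/M\le|W|/M\le1$. In both cases $\ell(C)$ is uniform on a subgroup with some spacing $\gamma\le1$. So $C$ is admissible with probability at most $(2k/\gamma+1)/(p/\gamma)\le(2k+1)/p$. The remaining cycles are counted by Lemma~\ref{lem:unmarked}.
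\end{proof}

\section{Reducing Exact Triangle to All-Edges Triangle}\label{sec:reduction}

\subsection{The Construction}

Let $s=\lceil n/p^{2-\eps}\rceil$ and $t=\lceil n/p^2\rceil$. Split the parts into groups $X_1,\dots,X_s$, $Y_1,\dots,Y_t$ and $Z_1,\dots,Z_t$ by letting each vertex choose its group uniformly and independently. Each vertex $v$ also receives an independent, uniformly random \emph{potential} $\varphi(v)\in\T$. Put
\[
D(u,v)=\ell(u,v)+\varphi(u)-\varphi(v).
\]
For every triple of groups $X_i,Y_j,Z_h$ and all $\sigma,\tau\in\Z_p$ we define a tripartite graph $G_{i,j,h,\sigma,\tau}$ on $X_i\cup Y_j\cup Z_h$. Let $\pi(v)$ be $0$, $\sigma$ or $\tau$ according to whether $v$ is in $X$, $Y$ or $Z$. Two vertices $u,v$ from different parts are adjacent if
\begin{equation}\label{eq:edge}
\norm{D(u,v)+\pi(u)-\pi(v)}\le1.
\end{equation}
This condition is symmetric in $u$ and $v$. The whole reduction is Algorithm~\ref{alg}, where $\kappa$ is a sufficiently large constant.

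\begin{algorithm}[ht]
\caption{Solves Exact Triangle using the All-Edges Triangle algorithm $\Alg$.}\label{alg}
\begin{algorithmic}[1]
\State Sample the pivots, and return ``yes'' if some solution has a marked edge\label{line:marked}
\State Sample the labels, groups and potentials
\For{each graph $G=G_{i,j,h,\sigma,\tau}$, abandoning $G$ after $\kappa\,p^{4-2\eps}$ steps}
  \State Assemble $G$ and run $\Alg$ on it
  \For{each reported edge $(y,z)$ and each neighbor $x\in X_i$ of $y$ in $G$}\label{line:scan}
    \State Return ``yes'' if $w(x,y,z)=0$
  \EndFor
\EndFor
\State Return ``no''
\end{algorithmic}
\end{algorithm}

The algorithm answers ``yes'' only if a solution exists. So from now on we fix a solution $(x^*,y^*,z^*)$, independently of all random choices. Let $G^*$ be the graph whose groups contain $x^*,y^*,z^*$, and whose shifts $\sigma$ and $\tau$ are the integer points nearest to $D(x^*,y^*)$ and $D(x^*,z^*)$. Ties are broken by a fixed rule.

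\begin{lemma}[The Solution Survives]\label{lem:survives}
If $(x^*,y^*,z^*)$ has no marked edge, then it is a triangle in $G^*$.
\end{lemma}
\begin{proof}
The values $D(x^*,y^*)$ and $D(x^*,z^*)$ are within $\frac12$ of $\sigma$ and $\tau$, respectively. The potentials cancel around a cycle, so $D(x^*,y^*,z^*)=w(x^*,y^*,z^*)\cdot r=0$. Hence $D(y^*,z^*)=D(x^*,z^*)-D(x^*,y^*)$, which is within $1$ of $\tau-\sigma$. Thus all three pairs satisfy~\eqref{eq:edge}.
\end{proof}

\subsection{Degrees and Cycles}

\begin{lemma}[$G^*$ Looks Random]\label{lem:good}
With probability at least $0.9-o(1)$, the following statements hold.
\begin{enumerate}
\item $G^*$ has $\Theta(p^2)$ vertices and is $\Theta(p)$-regular. Each vertex has $O(p^{1-\eps})$ neighbors in $X$.
\item $G^*$ has $O(p^{3-\eps})$ triangles, and $O(p^k)$ cycles of length $k$ for each $4\le k\le\kmax$.
\end{enumerate}
\end{lemma}
\begin{proof}
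Condition on the labels and on the groups and potentials of $x^*,y^*,z^*$. This determines the indices $i,j,h,\sigma,\tau$ of $G^*$. Call all other vertices \emph{free}. Their groups and potentials are still uniform and independent. A free vertex belongs to $G^*$ with probability $1/s=\Theta(p^{2-\eps}/n)$ if it is in $X$, and with probability $1/t=\Theta(p^2/n)$ otherwise. For any given $\varphi(u)$, a free vertex $v$ in another part satisfies~\eqref{eq:edge} with probability
\[
\theta=\frac{2M+1}{pM}\in\Big[\frac2p,\frac3p\Big].
\]

\emph{Degrees.} The number of free vertices that a part contributes to $G^*$ is binomial, with mean $\Theta(p^{2-\eps})$ for $X$ and $\Theta(p^2)$ for $Y$ and $Z$. Next fix any $u\in V$ together with its potential, and a part not containing $u$. Count the free vertices of that part which belong to $G^*$ and satisfy~\eqref{eq:edge} with $u$. This count is also binomial, with mean $\Theta(p^{1-\eps})$ for $X$ and $\Theta(p)$ for $Y$ and $Z$. All these means are $n^{\Omega(1)}$. By Chernoff's bound and a union bound, with probability $1-o(1)$ all $O(n)$ counts are within a factor $2$ of their means. Every vertex lies outside $Y$ or outside $Z$, so the first statement follows.

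\emph{Cycles.} Given the first statement, only $O(p^{k-1})$ cycles of length $k$ in $G^*$ pass through $x^*$, $y^*$ or $z^*$. This is within the claimed bounds. So consider a $k$-cycle $C=(v_1,\dots,v_k)$ of free vertices. If $C$ appears in $G^*$, then adding up~\eqref{eq:edge} along $C$ cancels $\varphi$ and $\pi$ and shows that $C$ is admissible.

The vertices of $C$ all belong to $G^*$ with probability at most $t^{-k}$. Independently of this, revealing $\varphi(v_1),\dots,\varphi(v_k)$ one at a time shows that the first $k-1$ edges of $C$ satisfy~\eqref{eq:edge} with probability $\theta^{k-1}$. Now remove the conditioning and apply Lemma~\ref{lem:admissible}. The expected number of $k$-cycles of free vertices in $G^*$ is at most
\[
O\Big(\frac{n^k}{p}\Big)\cdot\Big(\frac{p^2}{n}\Big)^{k}\cdot\Big(\frac3p\Big)^{k-1}=O(p^k).
\]
A triangle has one vertex in $X$. So for $k=3$ one factor $p^2/n$ improves to $p^{2-\eps}/n$, and the bound becomes $O(p^{3-\eps})$. By Markov's inequality, with probability at least $0.9$ none of these counts exceeds $10\kmax$ times its expectation.
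\end{proof}

\subsection{Putting the Pieces Together}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
\emph{Correctness.} Suppose that the conclusions of Lemma~\ref{lem:good} hold. Then $G^*$ has $N=\Theta(p^2)$ vertices and satisfies the promise of Theorem~\ref{thm:main}. Suppose also that $\Alg$ is correct on $G^*$. Both events occur with probability at least $0.8-o(1)$.

We check that $G^*$ is not abandoned. It has $O(p^3)$ edges, and below we show how to assemble it in linear time. The call to $\Alg$ takes time $O(p^{4-2\eps})$. It reports at most one edge per triangle, hence $O(p^{3-\eps})$ edges, and Line~\ref{line:scan} spends time $O(p^{1-\eps})$ on each. Since $\eps\le\frac12$, the total is $O(p^{4-2\eps})$, which is within the limit for a large enough $\kappa$.

If $(x^*,y^*,z^*)$ has a marked edge, then Line~\ref{line:marked} answers ``yes''. Otherwise it is a triangle in $G^*$ by Lemma~\ref{lem:survives}. Then $\Alg$ reports $(y^*,z^*)$ and the scan finds a solution. The error is one-sided, so $O(\log n)$ repetitions give a high success probability.

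\emph{Running time.} Before the loop, we number the vertices within each group. For every pair of groups from different parts and every $c\in\Z_p$, we list the pairs $(u,v)$ between these groups with $\norm{D(u,v)-c}\le1$. Each pair enters at most three lists, so this takes time $O(n^2)$. The edge set of each graph is the union of three lists, with $c=\sigma$, $\tau$ and $\tau-\sigma$. Thus each graph can be assembled in time linear in its size.

There are $st^2p^2=O(n^3/p^{4-\eps})$ graphs, and each receives $O(p^{4-2\eps})$ steps. Together with Lemma~\ref{lem:marked}, one run of Algorithm~\ref{alg} takes time
\[
O\big(p\,n^{(3+\omega)/2}+n^3/p^{\eps}\big)=O\big(n^{3-(3-\omega)/6}+n^{3-\eps(3-\omega)/3}\big)=O\big(n^{3-\eps(3-\omega)/3}\big).
\]
The bound for 3-SUM follows from Lemma~\ref{lem:3sum}.
\end{proof}

\appendix
\section{From 3-SUM to Exact Triangle}\label{sec:3sum}

For completeness we give a version of the known reduction~\cite{Pat10,VW13}.

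\begin{proof}[Proof of Lemma~\ref{lem:3sum}]
Let $A\subseteq[-U,U]$ be the input, with $1\le U\le n^{O(1)}$. Pick a random prime $q\in[n\log^2n,\,2n\log^2n]$. For $i\in\Z_q$, let $T[i]$ be any element of $A$ congruent to $i$, or $3U$ if there is none. Let $m=\lceil\sqrt q\,\rceil$. For each $0\le h<m$ we solve the Exact Triangle instance on three copies of $\{0,\dots,m-1\}$ with weights
\[
w(x,y)=T[x+my],\qquad w(y,z)=T[z+mh-my],\qquad w(z,x)=T[-x-z-mh].
\]
This takes total time $\widetilde O(m\cdot m^{3-\delta})=\widetilde O(n^{2-\delta/2})$. A triangle of weight zero cannot use the value $3U$, so it gives a 3-SUM solution.

Conversely, let $a,b,c\in A$ satisfy $a+b+c=0$. Consider the at most $3n$ nonzero differences between one of $a,b,c$ and an element of $A$. Each has $O(1)$ prime factors in the range of $q$, and this range contains $\Omega(n\log n)$ primes. So with probability $1-o(1)$ the prime $q$ divides none of the differences, and then $T[a]=a$, $T[b]=b$ and $T[c]=c$. Since $m^2\ge q$, we can choose $x,y$ with $x+my\equiv a$, and then $z,h$ with $z+mh\equiv b+my \pmod q$. In instance $h$, the triangle $(x,y,z)$ has weights $a,b,c$. Repeating $O(\log n)$ times gives a high success probability.
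\end{proof}

\end{document}
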